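\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Tame Multi-Collisions with One and Two Poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polynomial may be a composition in several ways, and these collisions are the obstacle to counting decomposable polynomials. In the tame case, we give a normal form for the polynomials with any prescribed set of decomposition degree sequences, and a product formula for their number over $\Fq$. This corrects and completes a classification of Ziegler, which misses families that are partly exponential and partly trigonometric.

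We then pass to rational functions. For one or two poles of given orders, the number of tame decomposable functions is a polynomial in $q$. It is read off an explicit Dirichlet series in polynomial time. Two poles are the limit: with three, the number can depend on $q \bmod 3$, and for all rational functions of degree $15$ it involves the number of points on the elliptic curve $X_0(15)$.
\end{abstract}

\section{Introduction}

A rational function $f$ over a field $F$ is \emph{decomposable} if $f=g\circ h$ with $g,h\in F(x)$ of degree at least $2$. Several essentially different decompositions of one $f$ form a \emph{collision}. Ritt (1922) determined the basic collisions of complex polynomials, which are either exponential or trigonometric. Zannier (1993) carried this theorem to characteristic $p$, and von zur Gathen (2014) gave it a normal form with unique parameters. A polynomial is \emph{tame} if $p$ does not divide its degree.

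Estimates for the number of decomposable polynomials over $\Fq$ are due to Giesbrecht (1988), Bodin, D\`ebes \& Najib (2009), and von zur Gathen (2015). Blankertz, von zur Gathen \& Ziegler (2013) found the exact number at degree $p^2$.

The closest work is Ziegler (2014), which we always quote in its arXiv version. It attaches a relation graph to a set of degree sequences, and asserts that the tame polynomials belonging to a strongly connected graph are either entirely exponential or entirely trigonometric. The resulting counts enter an inclusion-exclusion formula with $2^{\tau(n)-2}-1$ terms, where $\tau(n)$ is the number of divisors of the degree $n$. Rational functions are left as an open problem.

That dichotomy fails in general (Example~\ref{ex:mixed}), because a quadratic component can be shared by an exponential and a trigonometric part. The special role of quadratics is known from the blocks of Zieve \& M\"uller (2008) and the clusters of Medvedev \& Scanlon (2014), which describe the decompositions of one given polynomial. For complex rational functions with two poles, Pakovich (2009) and Zieve (2007) classified the collisions of two decompositions; see also Bilu \& Tichy (2000). None of these works counts them.

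Our results are as follows.
\begin{itemize}
\item We give a normal form and an exact count for all tame multi-collisions of polynomials (Theorems~\ref{thm:block} and~\ref{thm:count}). The count extends to two poles of different orders (Corollary~\ref{cor:laurent}).
\item We give closed formulas for the number of tame indecomposable functions with at most two poles of prescribed orders (Theorem~\ref{thm:series}). For polynomials of degree $n$, they replace the exponentially long sum by $O(\tau(n)^3+\tau(n)^2\log n)$ ring operations.
\item We show that the natural extension to all rational functions is false. The count need not be a polynomial in $q$ for three poles (Proposition~\ref{pro:three}), and at degree $15$ it is not even a quasi-polynomial (Theorem~\ref{thm:15}).
\end{itemize}

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:normal} treats multi-collisions of polynomials and Section~\ref{sec:two} those with two poles. We count decomposable functions in Section~\ref{sec:count} and turn to more poles in Section~\ref{sec:more}.

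\section{Notation and Preliminaries}\label{sec:prelim}

Let $F$ be a perfect field of characteristic $p\ge0$ with algebraic closure $K$. In all counts, $F=\Fq$. Until Section~\ref{sec:two}, all degrees are prime to $p$.

We write $\cP_n$ for the set of monic $f\in F[x]$ of degree $n$ with $f(0)=0$. The \emph{shift} $f^{[c]}=f(x+c)-f(c)$ satisfies $(g\circ h)^{[c]}=g^{[h(c)]}\circ h^{[c]}$. For $n\ge2$, shifting is a free action, and each orbit contains one \emph{centered} polynomial, that is, one without a term $x^{n-1}$. If $f^{[c]}=x^n$, then $f$ is a \emph{shifted power} with \emph{center} $c$. A polynomial or Laurent polynomial is \emph{$e$-homogeneous} if all its exponents are congruent modulo $e$.

The Dickson polynomials are defined by $T_n(y+z/y,z)=y^n+(z/y)^n$. They satisfy
\[
T_{de}(x,z)=T_d(x,z^e)\circ T_e(x,z),\qquad T_n(x,z)=x^n-nzx^{n-2}+\cdots .
\]
We call $T_n(x+a,z)+b$ \emph{trigonometric} if $z\neq0$. For $n\ge3$, such a polynomial determines $(a,z)$ and is not a shifted power.

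\begin{fact}[Tortrat 1988; see von zur Gathen 2014]\label{fact:lattice}
A polynomial $f\in\cP_n$ has at most one monic right component $h_d$ of degree $d$ with $h_d(0)=0$ over $K$, and $h_d\in F[x]$. The set $L(f)$ of degrees that occur is closed under $\gcd$ and $\lcm$. If $d\mid d'$ lie in $L(f)$, then $h_d$ is a right component of $h_{d'}$.
\end{fact}

\begin{fact}[Ritt's Second Theorem; von zur Gathen 2014]\label{fact:ritt}
Let $d>e\ge2$ be coprime, $f\in\cP_{de}$, and $d,e\in L(f)$. Then one of the following holds.
\begin{itemize}
\item[(E)] $f^{[c]}=x^kw^e\circ x^e=x^e\circ x^kw(x^e)$, where $k=d\bmod e$, for a unique $c\in F$ and a unique monic $w\in F[x]$ of degree $\lfloor d/e\rfloor$. We call $c$ the center of $f$.
\item[(T)] $f$ is trigonometric.
\end{itemize}
For $e=2$, case (T) is included in (E). For $e\ge3$, they exclude each other.
\end{fact}

\begin{lemma}\label{lem:extend}
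Let $f$ be trigonometric, $e\ge3$ a divisor of $N=\deg f$, and $\varphi$ monic of degree $d\ge2$ coprime to $e$.
\begin{itemize}
\item[(i)] If $g$ is the left component of $f$ of degree $e$ and $\varphi\circ g$ has a right component of degree $d$, then $\varphi\circ f$ is trigonometric.
\item[(ii)] If $h$ is the right component of $f$ of degree $e$ and $h\circ\varphi$ has a right component of degree $e$, then $f\circ\varphi$ is trigonometric.
\end{itemize}
\end{lemma}

\begin{proof}
After translations, $f=T_N(x,z)$, $g=T_e(x,z^{N/e})$, and $h=T_e(x,z)$. We apply Fact~\ref{fact:ritt} to $\varphi\circ g$ or $h\circ\varphi$. As $g$ and $h$ are not shifted powers, case (E) requires $e>d$.

(i) It suffices to show that $\varphi=T_d(x,z^N)$ up to an additive constant. In case (T), this follows by comparing the right components of degree $e$. In case (E), we have $g=(x+a)^kw((x+a)^d)+b$ and $\varphi=(x-b)^d+\text{const}$. The top three coefficients of $g$ give $a=0$ and $d=2$. Then $g$ is odd, so that $b=0$.

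(ii) It suffices to show that $\varphi=T_d(x+a,y)$ with $y^d=z$. In case (T), we have $\varphi=T_d(x+a,y)+b$ and $T_e(x+b,z)=T_e(x,y^d)+\text{const}$, so that $b=0$ and $y^d=z$. In case (E), we have $\varphi=(x+a)^d+b$ and $h-c=(x-b)^kw^d$ with $\deg w\ge1$. Substituting $x=u+z/u$ shows that all roots of $h-c$ have multiplicity at most $2$, and that if one is double, then every simple root has square $4z$. Hence $d=2$, $k=1$, and $b=-2y$ with $y^2=z$.
\end{proof}

\section{Normal Form for Multi-Collisions}\label{sec:normal}

\subsection{The poset of a set of degree sequences}

Let $\mathsf D$ be a set of ordered factorizations of $n$. We study the set $\cD_{n,\mathsf D}$ of those $f\in\cP_n$ that have a decomposition with each degree sequence in $\mathsf D$. The degrees of the required right components, together with $1$ and $n$, generate a lattice $\Lambda$ under $\gcd$ and $\lcm$. By Fact~\ref{fact:lattice}, $f\in\cD_{n,\mathsf D}$ if and only if $\Lambda\subseteq L(f)$.

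By Birkhoff's theorem, $\Lambda$ is the lattice of \emph{ideals} (down-sets) of the poset $J$ of its join-irreducible elements. We give $v\in J$ the \emph{weight} $d_v=v/v^-$, where $v^-$ is the element of $\Lambda$ that $v$ covers. Since $\gcd(a,b)\lcm(a,b)=ab$, adding $v$ to an ideal multiplies the corresponding divisor by $d_v$. So an ideal $I$ corresponds to $d(I)=\prod_{v\in I}d_v$. Incomparable elements can be added separately to a common ideal, and therefore have coprime weights.

For any such weighted poset, let
\[
\cD(J)=\{f\in\cP_{d(J)}: d(I)\in L(f)\text{ for all ideals }I\}.
\]
Thus $\cD_{n,\mathsf D}=\cD(J)$. For $f\in\cD(J)$ and ideals $I\subseteq I'$, define $f_{I,I'}\in\cD(I'\setminus I)$ by $h_{d(I')}=f_{I,I'}\circ h_{d(I)}$.

The graph $\Gamma$ on $J$ joins incomparable elements; it plays the role of Ziegler's undirected subgraph. Let $N_v$ be the set of neighbors of $v$, and $e_v=d(N_v)$. A vertex that is comparable with both ends of an edge lies on the same side of both. Hence the connected components of $\Gamma$ are totally ordered.

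\subsection{Splitting into blocks}

Part (i) of the next lemma is Ziegler's splitting theorem. Part (ii) is the step missing from his classification.

\begin{lemma}\label{lem:split}
\begin{itemize}
\item[(i)] If $J_1<\dots<J_r$ are the components of $\Gamma$, then composition is a bijection $\cD(J_r)\times\dots\times\cD(J_1)\to\cD(J)$.
\item[(ii)] Let $\Gamma$ be connected and $c$ a cut vertex of weight $2$. Let $C$ be the lowest component of $\Gamma-c$ and $C'$ the union of the others. Then $f\mapsto(f_{\emptyset,C\cup c},f_{C,J})$ induces a bijection
\[
\cD(J)\to\cD(C\cup c)\times\bigl(\cD(C'\cup c)/\text{shifts}\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every ideal is comparable with each $J_1\cup\dots\cup J_i$, and components are unique.

(ii) Both $C$ and $C'$ contain a neighbor of $c$, and $C<C'$. So no element of $C'$ is below $c$ and no element of $C$ is above $c$. Thus $C$ and $C\cup c$ are ideals, and every ideal lies in $C\cup c$ or contains $C$. It follows that $\cD(J)$ consists of the $g\circ Q\circ h$ with $Q\in\cP_2$, $Q\circ h\in\cD(C\cup c)$, and $g\circ Q\in\cD(C'\cup c)$. Shifting is simply transitive on $\cP_2$. So each orbit in $\cD(C'\cup c)$ has exactly one member with a given right component $Q$.
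\end{proof}

A \emph{block} is a maximal connected induced subgraph of $\Gamma$ with at least two vertices and no cut vertex of weight $2$. Repeated splitting ends with the isolated vertices and the blocks. A non-isolated vertex of weight greater than $2$ lies in exactly one block, together with all its neighbors.

\subsection{The polynomials of a block}

Let $J$ be a block. For each $v$, let $k_v=d_v\bmod e_v$ and choose a monic $w_v\in F[x]$ of degree $\lfloor d_v/e_v\rfloor$. For an ideal $I$ and a minimal element $v$ of $J\setminus I$, put
\[
E_{I,v}=x^{k_v}\,w_v(x^{e_v/b})^b\in\cP_{d_v},\qquad b=d(I\cap N_v).
\]
This is $x^{d_v}$ if $d_v<e_v$. If $u$ and $v$ are both minimal in $J\setminus I$ and $d_u<d_v$, then $d_u<e_u$, and $E_{I\cup u,v}\circ x^{d_u}=x^{d_u}\circ E_{I,v}$. Hence composing the $E_{I,v}$ along a linear extension of $J$ gives a polynomial $E_w\in\cD(J)$ that does not depend on the extension.

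\begin{theorem}\label{thm:block}
Let $J$ be a block and $n=d(J)$. Then $\cD(J)$ consists of the following polynomials.
\begin{itemize}
\item[(i)] (Exponential Case) The shifts $E_w^{[a]}$. Here $w=(w_v)_v$ and $a$ are unique.
\item[(ii)] (Trigonometric Case) The polynomials $T_n(x+a,z)-T_n(a,z)$ with $z\ne0$. Here $z$ and $a$ are unique.
\end{itemize}
If $J$ is a single edge with a vertex of weight $2$, then (ii) is included in (i). Otherwise the two cases are disjoint.
\end{theorem}

\begin{proof}
Both families lie in $\cD(J)$. Conversely, let $f\in\cD(J)$. For $v\in J$, let $I_v=\{u:u<v\}$. The \emph{strip} of $v$ is the set of ideals between $I_v$ and $I_v\cup N_v\cup v$. An ideal $I$ belongs to it if and only if $v$ is maximal in $I$ or minimal in $J\setminus I$. The polynomial $f_v=f_{I_v,\,I_v\cup N_v\cup v}$ has right components of the coprime degrees $d_v$ and $e_v$, so Fact~\ref{fact:ritt} applies to it.

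\emph{Suppose that some $f_v$ does not satisfy (E).} Then $f_v$ is trigonometric and $d_v\ge3$. Take a maximal interval $[I,I']$ of ideals that contains the strip of $v$ and for which $f_{I,I'}$ is trigonometric. Put $M=I'\setminus I$.

Let $y$ be minimal in $J\setminus I'$, and $N=N_y\cap M$. Then $N$ is an up-set of $M$, and both $I'\setminus N$ and $(I'\setminus N)\cup y$ are ideals. Hence $f_{I',I'\cup y}\circ f_{I'\setminus N,I'}$ has a right component of degree $d_y$. If $d(N)\ge3$, then Lemma~\ref{lem:extend}(i) contradicts maximality. So $N$ is empty or consists of one vertex of weight $2$ that is maximal in $M$. The vertices of weight $2$ form a chain, so this can only be the highest one $c$ in $M$.

Consequently, all of $J\setminus I'$ lies above all of $M\setminus c$. Dually, by Lemma~\ref{lem:extend}(ii), all of $I$ lies below all of $M\setminus c'$, where $c'$ is the lowest vertex of weight $2$ in $M$. In particular, $I<v<J\setminus I'$. So every edge leaving $J\setminus I'$ ends at $c$. If $J\setminus I'$ were nonempty, then $\Gamma$ would be disconnected or $c$ would be a cut vertex. Thus $I'=J$, dually $I=\emptyset$, and $f$ is trigonometric.

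\emph{Suppose that every $f_v$ satisfies (E),} with center $c_v$. For $I$ in the strip of $v$, put $c_v(I)=f_{I_v,I}(c_v)$. We claim that for a suitable $w_v$,
\begin{equation}\label{eq:marks}
f_{I,I\cup v}^{[c_v(I)]}=E_{I,v}\qquad\text{and}\qquad f_{I,I\cup u}^{[c_v(I)]}=x^{d_u}
\end{equation}
whenever $v$ and $u$ are minimal in $J\setminus I$ and $d_u<d_v$; the first equation does not require such a $u$ to exist. To prove this, shift $f_v$ so that $c_v=0$, and let $h=f_{I_v,I}$, of degree $b$.

If $d_v>e_v$, then $f_v=(x^{k_v}w_v(x^{e_v}))^{e_v}$ is a polynomial in $x^{e_v}$. Uniqueness of right components gives $h=x^b$, $f_{I_v,I\cup u}=x^{bd_u}$, and $f_{I_v,I\cup v}=(x^{k_v}w_v(x^{e_v}))^b$. This proves \eqref{eq:marks}.

If $d_v<e_v$, then $f_v=H^{d_v}$, where $H=f_{I_v,I_v\cup N_v}$ is $d_v$-homogeneous of degree coprime to $d_v$. Comparing the decompositions of $H(x)$ and $H(\zeta x)$ for $\zeta^{d_v}=1$ shows that all components of $H$ are $d_v$-homogeneous. The component $f_{I,I\cup u}$ has degree less than $d_v$ and thus equals $x^{d_u}$. If $H=g\circ h$, then $g^{d_v}$ is a polynomial in $x^{d_v}$. So $h^{d_v}$ is a right component of $f_v$, and $f_{I,I\cup v}=x^{d_v}$. This proves the claim.

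By \eqref{eq:marks}, both $c_u(I)$ and $c_v(I)$ are the center of the shifted power $f_{I,I\cup u}$. Hence $c_u$ and $c_v$ agree on $I$, $I\cup u$, $I\cup v$, and $I\cup u\cup v$. In other words, adjacent vertices assign the same point to every ideal in both their strips.

Now fix an ideal $I$. Its maximal elements are pairwise adjacent, and so are the minimal elements of $J\setminus I$. If both sets are nonempty, then an edge joins them, since otherwise $I<J\setminus I$ and $\Gamma$ is disconnected. So $c(I)=c_v(I)$ does not depend on $v$. Therefore $c(I)=f_{\emptyset,I}(c(\emptyset))$, and \eqref{eq:marks} gives $f^{[c(\emptyset)]}=E_w$.

\emph{Uniqueness.} For $f=E_w$ and any $v$, the right component of $f_v$ of degree $\min(d_v,e_v)$ is a power of $x$. For a minimal $v$, this determines the shift $a$, and the components then determine $w$. If some $v$ has $d_v,e_v\ge3$, it also shows that $E_w$ is not trigonometric. If there is no such $v$, then every vertex of weight greater than $2$ has a single neighbor, of weight $2$. Then $\Gamma$ is a star around a vertex of weight $2$, hence a single edge, and Fact~\ref{fact:ritt} applies.
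\end{proof}

Lemma~\ref{lem:split} and Theorem~\ref{thm:block} parametrize $\cD(J)$ bijectively for every $J$. The parameters are an arbitrary polynomial for each isolated vertex, one shift for each other component, and either $w$ or $z$ for each block. This gives the following count.

\begin{theorem}\label{thm:count}
Let $\mathsf D$ be any set of ordered factorizations of $n$, with $p\nmid n$. Let $r$ be the number of components of $\Gamma$ with at least two vertices. For a block $B$, let $s(B)=\sum_{v\in B}\lfloor d_v/e_v\rfloor$. Let $\varepsilon_B=0$ if $B$ is a single edge with a vertex of weight $2$, and $\varepsilon_B=1$ otherwise. Then
\[
\#\cD_{n,\mathsf D}=q^{r}\prod_{v\text{ isolated}}q^{d_v-1}\prod_{B\text{ block}}\bigl(q^{s(B)}+\varepsilon_B(q-1)\bigr).
\]
\end{theorem}

\begin{example}\label{ex:mixed}
Let $\mathsf D=\{(5,3,2,7),(3,5,2,7),(5,2,3,7),(5,3,7,2)\}$. Then $\Gamma$ is the path $5-3-2-7$, with blocks $\{5,3,2\}$ and $\{2,7\}$. So $\#\cD_{210,\mathsf D}=2q^5-q^4$, whereas the formula of Ziegler (2014) gives $q^5+q^2-q$. The polynomial $T_{30}(x^7+x,1)-T_{30}(0,1)$ has all four degree sequences, because $(x^7+x)^2=x(x^3+1)^2\circ x^2$. It is neither exponential nor trigonometric.

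The criterion for the inclusion of one case in the other also changes. For $\mathsf D=\{(3,2,2),(2,3,2),(2,2,3)\}$, the count is $q^2$ rather than $q$, since $T_{12}$ is not exponential.
\end{example}

\section{Collisions with Two Poles}\label{sec:two}

For $n\ge m\ge1$, let $\cR_{n,m}$ be the set of Laurent polynomials $f=x^n+\dots+cx^{-m}$ with $c\ne0$ and constant term $0$. Up to affine maps on the left, these are the rational functions with poles of orders $n$ at $\infty$ and $m$ at $0$, and no others. We assume $p\nmid\gcd(n,m)$ and call such $f$ \emph{tame}. The \emph{index} of $f$ is the $\gcd$ of its exponents.

We work over $K$ and identify a right component $h$ with the field $K(h)$. In $f=g\circ h$, the function $g$ has two poles or one. In the first case we may take $h=x^j$, where $j$ divides the index. In the second case we may take $g$ a monic polynomial of degree $d\mid\gcd(n,m)$ and $h\in\cR_{n/d,m/d}$. We then call $h$ a \emph{Laurent component} of \emph{left degree} $d$. It is a \emph{core} if it has no Laurent component but itself.

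A M\"obius map $\sigma$ with $f\circ\sigma=f$ is a \emph{rotation} $\zeta x$ or, if $n=m$, a \emph{reflection} $a/x$. Invariance under $a/x$ means that $x+a/x$ is a component.

\begin{lemma}\label{lem:comp}
Let $h$ and $h^*$ be Laurent components of $f$ of left degrees $d$ and $e$. Then $K(h,h^*)$ is either a Laurent component of left degree $\lcm(d,e)$, or it is $K(x^j)$ with $n=m=j\lcm(d,e)$.
\end{lemma}

\begin{proof}
By Abhyankar's lemma, each place of $K(h,h^*)$ above $f=\infty$ has ramification index $\lcm(d,e)$. For a Laurent component, this index is the left degree. For $K(x^j)$, the two indices are $n/j$ and $m/j$.
\end{proof}

The next proposition is the only structural fact that we need. Over $\mathbb C$ it can be derived from the classifications of Pakovich (2009) and Zieve (2007). We give a direct proof for all characteristics, in the tradition of the genus computations of Zannier (1993) and Bilu \& Tichy (2000).

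\begin{proposition}\label{pro:core}
If $n\ne m$, then $f$ has exactly one core, and at most one Laurent component of each left degree. If $n=m$, then $f$ has at most one core of degree greater than $2$.
\end{proposition}

\begin{proof}
The case $n\neq m$ follows from Lemma~\ref{lem:comp}. Let $n=m$, and let $h\ne h^*$ be cores of degree greater than $2$. We note:
\begin{itemize}
\item[$(*)$] Neither $h$ nor $h^*$ is a component of a function $x^j+cx^{-j}$ with $p\nmid j$.
\end{itemize}
Indeed, $K(x)$ is Galois over that function, so each of its Laurent components is invariant under a reflection.

By Lemma~\ref{lem:comp}, $K(h,h^*)=K(x^j)$. We replace $x^j$ by $x$; by $(*)$, both cores still have degree greater than $2$. We also replace $f$ by a generator of $K(h)\cap K(h^*)$. Then $f=A(h)=B(h^*)$ with polynomials $A$ and $B$ of degrees $d\geq e$ prime to $p$, and $\deg f=2\lcm(d,e)$.

\emph{Step 1: $A(X)-B(Y)$ is irreducible.} Otherwise, by a theorem of Fried (1973), we have $A=A_1\circ A_2$ and $B=B_1\circ B_2$, where $A_1(X)-B_1(Y)$ is reducible and $A_1-t$ and $B_1-t$ have the same splitting field over $K(t)$. See Zieve (2014, Lemma~2.1) for this statement in characteristic $p$. The ramification index at infinity shows that $\deg A_1=\deg B_1>1$. So $A_2(h)$ and $B_2(h^*)$ are distinct Laurent components of equal left degree. By Lemma~\ref{lem:comp}, they are quadratic in some $x^j$, against $(*)$.

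Thus $K(h)$ and $K(h^*)$ are linearly disjoint over $K(f)$, and $de=2\lcm(d,e)$. Hence $\gcd(d,e)=2$, $p\ne2$, $\deg h=e\ge4$, and $\deg h^*=d\ge e+2$.

\emph{Step 2: for each $c\in K$, the root multiplicities of $A-c$ have $\gcd$ equal to $1$, and likewise for $B$.} Suppose that $A-c=A_2^\ell$ with $\ell$ prime. The field $K(A_2(h),h^*)$ has degree $\ell e$ over $K(f)$. Since $h^*$ is a core, this field is $K(x^j)$, and $\ell e=2\lcm(\ell,e)$ by Lemma~\ref{lem:comp}. So $\ell=2$ and $h^*$ is quadratic in $x^j$, against $(*)$.

\emph{Step 3: local estimates.} Let $A(\xi)=B(\eta)=c$. Put
\[
\alpha=\ord_\xi(A-c),\qquad\lambda=\ord_\xi A',\qquad s=\lambda-\alpha+1,
\]
and define $\beta,\kappa,t$ in the same way from $B$ and $\eta$. Then $s\ge0$, and $s>0$ exactly when $p\mid\alpha$; in this case we call $\xi$ \emph{wild}.

Let $Z$ be the set of $z\in K^\times$ with $h(z)=\xi$ and $h^*(z)=\eta$. By linear disjointness, the tensor product of $K((h-\xi))$ and $K((h^*-\eta))$ over $K((f-c))$ is the product of the fields $K((x-z))$ for $z\in Z$. So the ramification indices of $h$ on $Z$ sum to $\beta$. They are multiples of $\beta/\gcd(\alpha,\beta)$, so that $\#Z\le\gcd(\alpha,\beta)$. Therefore
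\[
\sum_{z\in Z}\ord_zh'=\beta-\gcd(\alpha,\beta)+\theta,\qquad
\sum_{z\in Z}\ord_z{h^*}'=\alpha-\gcd(\alpha,\beta)+\theta^*
\]
with $\theta,\theta^*\ge0$. The identity $A'(h)h'=B'(h^*){h^*}'$ yields
\begin{equation}\label{eq:theta}
\theta-\theta^*=\alpha t-\beta s .
\end{equation}
For $\eta\in K$, with sums over $\xi\in A^{-1}(B(\eta))$, let
\[
\Delta_\eta=\sum_\xi\sum_{z\in Z}\ord_zh'-\kappa
=\Bigl[\sum_\xi(\beta-\gcd(\alpha,\beta))-(\beta-1)\Bigr]+\Bigl[\sum_\xi\theta-t\Bigr].
\]
As $h'$ has $e$ zeros in $K^\times$ and $B'$ has $e-1$ zeros, we have $\sum_\eta\Delta_\eta=1$.

The first bracket is nonnegative. This is clear for $\beta=1$. For $\beta>1$, Step~2 shows that either two of the $\alpha$ are not multiples of $\beta$, and each contributes at least $\beta/2$, or one is coprime to $\beta$.

Let $d_c\geq1$ be the sum of the multiplicities of the roots of $A-c$ that are not wild, and let $\epsilon_A(c)$ be the number of simple roots. By \eqref{eq:theta}, we have $\theta\ge\alpha t$ if $\xi$ is not wild. In particular, each simple root contributes at least $\kappa$ to the double sum. Hence
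\begin{equation}\label{eq:Delta}
\Delta_\eta\ge(d_c-1)t+\sum_{\xi\text{ wild}}\theta\ge0,\qquad
\Delta_\eta\ge(\epsilon_A(c)-1)\kappa .
\end{equation}
All of this also holds with $A$ and $B$ interchanged.

\emph{Step 4: the contradiction.} Let $\lambda(c)$ and $\kappa(c)$ be the sums of the $\lambda$ and the $\kappa$ above $c$. Then $\epsilon_A(c)\ge d-2\lambda(c)$. Since $d$ is even, $\epsilon_A(c)\le1$ implies $\lambda(c)\ge d/2$, and this holds for at most one $c$. By \eqref{eq:Delta}, the remaining $\kappa(c)$ sum to at most $1<e-1$. So there is exactly one such $c$, say $c=0$.

Symmetrically, there is one $c_1$ with $\epsilon_B(c_1)\le1$, and the $\lambda(c)$ with $c\ne c_1$ sum to at most $1$. As $\lambda(0)>1$, we have $c_1=0$. For $c\ne0$, we find $\epsilon_A(c)\ge d-2\ge4$, so $\kappa(c)=0$. Then $\epsilon_B(c)=e\ge4$, so $\lambda(c)=0$.

Let $A$ and $B$ have $u$ and $v$ distinct roots. By Step~2, $u,v\ge2$. Since $0$ is the only critical value, $\sum s=u-1$ and $\sum t=v-1$. Now \eqref{eq:Delta} gives $d_0\le2$. As $\epsilon_A(0)\le1$, exactly one root of $A$ is not wild, and the other $u-1$ have $s=1$. In the same way, $B$ has one root of multiplicity $e_0\le2$ and $v-1$ wild roots with $t=1$.

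For a pair of wild roots, $\alpha-\beta=\theta-\theta^*$ is a multiple of $p$ of absolute value at most $1$. So $\alpha=\beta$. If $\theta=0$, then $\#Z=\alpha$ and the tensor product splits completely. Then $K((h-\xi))/K((f))$ is Galois and wildly ramified, so its different exponent is at least $(\alpha-1)+(p-1)$. This contradicts $\lambda=\alpha$. Thus $\theta\ge1$ for all $(u-1)(v-1)$ such pairs, and \eqref{eq:Delta} forces $u=v=2$. But then $d-e=d_0-e_0\le1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:laurent}
Let $n>m$, let $k$ be a divisor and $D$ a set of divisors of $\gcd(n,m)$, and put $N=\lcm D$ and $k'=k/\gcd(k,n/N)$. Consider the $f\in\cR_{n,m}$ with right component $x^k$ and with Laurent components of all left degrees in $D$. There are none unless $kN\mid n+m$. In that case their number is
\[
(q-1)\,q^{(n+m)/(kN)-1-[k'=1]}\cdot\gamma,
\]
where $\gamma$ counts the $g\in\cP_N\cap F[x^{k'}]$ with left components of all degrees in $D$. Moreover, $\gamma$ is a polynomial in $q$ given by Theorem~\ref{thm:count} as described below.
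\end{corollary}

\begin{proof}
By Lemma~\ref{lem:comp} and Proposition~\ref{pro:core}, $f=g\circ h+\text{const}$ for a unique $h\in\cR_{n/N,m/N}$ and a unique $g\in\cP_N$ with the prescribed left degrees. Uniqueness makes both rational over $F$. It also shows that $f$ is invariant under a rotation $\zeta x$ of order $k$ if and only if $h(\zeta x)=\zeta^{n/N}h(x)$ and $g(\zeta^{n/N}x)=g(x)$. Counting the $k$-homogeneous $h$ gives the formula.

For $k'=1$, Theorem~\ref{thm:count} gives $\gamma$ directly. For $k'\ge2$, choose a prime $M>N$ other than $p$. Let $J$ be the poset of the lattice generated by $1$, $k'$, $M$, $MN$, and the $MN/d$ for $d\in D$. By the same argument, exactly $\gamma q^{\lfloor M/k'\rfloor}$ members of $\cD(J)$ have the right component $x^{k'}$. The vertex $M$ is minimal in $J$, and $e_M=k'$. So the right component of degree $k'$ is a shifted power if and only if the block $B$ containing $M$ is exponential. Hence $\gamma q^{\lfloor M/k'\rfloor+1}$ is the product in Theorem~\ref{thm:count} with $\varepsilon_B$ replaced by $0$.
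\end{proof}

For $n=m$, such counts need not be polynomials in $q$. For example, $x^3+cx^{-3}$ has a cubic polynomial as a left component over $F$ if and only if $c$ is a cube in $F$.

\section{Exact Counting of Decomposable Functions}\label{sec:count}

We use formal Dirichlet series over $\mathbb Z[q]$, as Bodin (2010) did for multivariate polynomials. The letter $e$ now denotes a squarefree positive integer, and $\mu$ is the M\"obius function. With sums over all $t\ge1$ coprime to $e$, let
\[
Z_e=\sum t^{-s},\qquad G_e=\sum q^{\lfloor(t-1)/e\rfloor}t^{-s},\qquad
H_e=\sum q^{t\nu/e-1-[e=1]}\,t^{-s}.
\]
The series $H_e$ depends on a parameter $\nu$ and is used only for $e\mid\nu$.

\begin{theorem}\label{thm:series}
Let $p\nmid t$. The number of indecomposable members of each set below is obtained from the coefficient of $t^{-s}$ in the series shown.
\begin{itemize}
\item[(i)] For $\cP_t$ with $t\ge2$, take
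\[
-\frac1{G_1}-q\sum_{e>1}\frac{e^{-s}}{G_e}.
\]
Add $q$ to the coefficient if $t$ is prime, and add $\mu(t)q(q-1)$ if $t$ is odd and composite.
\item[(ii)] For $\cR_{tn_0,tm_0}$ with coprime $n_0>m_0\ge1$ and $\nu=n_0+m_0$, take
\[
(q-1)\sum_{e\mid\nu}\frac{e^{-s}H_e}{Z_eG_e}.
\]
\item[(iii)] For $\cR_{t,t}$ with $t\ge2$ and $\nu=2$, take
\[
(q-1)\Bigl(\frac{H_1-G_1}{Z_1G_1}+2^{-s}\Bigl(\frac{H_2}{Z_2G_2}+\frac{G_1}{Z_1G_2}-\frac2{Z_2}\Bigr)\Bigr).
\]
\end{itemize}
Each number is a polynomial in $q$ that does not depend on $p$. Given the divisors of $t$, it is computed with $O(\tau(t)^3+\tau(t)^2\log\deg f)$ ring operations in $\mathbb Z[q]$, where $\deg f$ is the degree of the functions counted.
\end{theorem}

In case (i) we work with centered polynomials. If $\deg u\ge2$, then $g\circ u$ is centered exactly when $u$ is. Let $S(f)$ be the group of rotations $\sigma$, and in case (iii) also reflections, with $f\circ\sigma\in K^\times f$. We call $f$ \emph{rigid} if only the identity satisfies $f\circ\sigma=f$. In cases (i) and (ii), this means that $f$ has index $1$.

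We define the \emph{basic} functions $u$ and their signs $\omega(u)$. In cases (ii) and (iii), they are the functions of degree greater than $2$ that are indecomposable over $K$, with sign $1$. In case (i), they are the centered indecomposable polynomials other than powers of $x$, with sign $1$, and the $T_N(x,z)$ with $z\ne0$ and $N$ odd, squarefree, and composite, with sign $-\mu(N)$. All basic functions are rigid.

\begin{lemma}\label{lem:basic}
Let $f$ be defined over $F$, of degree at least $2$.
\begin{itemize}
\item[(a)] Each basic right component $u$ of $f$ is defined over $F$, and $S(f)\subseteq S(u)$.
\item[(b)] If $f$ is rigid, then the signs of its basic right components sum to $1$.
\item[(c)] If $f$ is decomposable over $K$, then it is decomposable over $F$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Fact~\ref{fact:lattice} or Proposition~\ref{pro:core}, $u$ is the only basic component of its degree. So it is Galois invariant, and $u\circ\sigma$ is an affine function of $u$ for $\sigma\in S(f)$. Both have constant term $0$.

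(b) A rigid Laurent polynomial has no component $x^j$ with $j>1$, and none of the form $x+a/x$. So its cores are basic, and there is exactly one.

Now let $f$ be a rigid polynomial. None of its indecomposable right components is a shifted power. If there is just one, it is the only basic component. If there are several, then their degrees are pairwise coprime, and any two of them fall under case (T) of Fact~\ref{fact:ritt}. So they are $T_\ell(x,z)$ for one $z$ and several odd primes $\ell$. For a product $N$ of such primes, the intersection of the fields $K(T_\ell)$ is $K(T_N)$, by comparing degrees. Thus the basic components are the $T_N(x,z)$ with $1<N\mid\prod\ell$, and their signs $-\mu(N)$ sum to $1$.

(c) For polynomials, this is Fact~\ref{fact:lattice}. For rigid Laurent polynomials, it follows from (a) and (b). Otherwise $f$ has index greater than $1$, or it has index $1$ and is invariant under a unique reflection, which is then defined over $F$.
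\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
The coefficient of $t^{-s}$ involves only divisors of $t$. So we may ignore all $t$ and $e$ divisible by $p$. Let $A_e$ be the series that counts the rigid $e$-homogeneous functions of degree at least $2$, indexed by $t$ as in the theorem. Let $W_e$ be the signed count of the basic ones.

\emph{Cases (i) and (ii).} We claim that
\begin{equation}\label{eq:AW}
A_e=G_e\sum_{\gcd(k,e)=1}\mu(k)k^{-s}W_{ek}.
\end{equation}
Let $n$ be the pole order at infinity that belongs to $t$. If $\gcd(e,n)>1$, then both coefficients at $t$ vanish, since an $e$-homogeneous function of such a pole order is not rigid. So let $\gcd(e,n)=1$. By Lemma~\ref{lem:basic}(b), the coefficient of $A_e$ is the sum of $\mu(k)\omega(u)$ over all triples $(f,u,k)$, where $f=g\circ u$ is $e$-homogeneous, $u$ is basic, and the squarefree number $k$ divides the index of $f$.

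For $k\mid t$, the conditions on $f$ say that $S(f)$ contains a rotation of order $ek$. This rotation then lies in $S(u)$. Since $u$ is rigid, it multiplies $u$ by a root of unity of order $ek$. So the conditions hold if and only if $u$ is $ek$-homogeneous and $g=\tilde g(x^k)$ with $\tilde g$ monic and $e$-homogeneous. The constant term of $g$ is fixed by the normalization of $f$, and is $0$ if $e>1$. Thus there are $q^{\lfloor(j-1)/e\rfloor}$ choices for $\tilde g$ of degree $j$. This proves \eqref{eq:AW}.

We multiply \eqref{eq:AW} by $e^{-s}/G_e$ and sum over $e$. The term $r^{-s}W_r$ receives the factor $\sum_{k\mid r}\mu(k)$, so that
\begin{equation}\label{eq:W}
W_1=\sum_e e^{-s}A_e/G_e .
\end{equation}

Every function is uniquely $\tilde f(x^k)$ with $\tilde f$ of index $1$. In case (ii), this gives $A_e=(q-1)H_e/Z_e$ for $e\mid\nu$. For $e\nmid\nu$ we have $A_e=0$, because a rigid $e$-homogeneous function has $e\mid t\nu$ and $\gcd(e,t)=1$. So \eqref{eq:W} proves (ii).

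In case (i), it gives $A_e=G_e/Z_e-1$ for $e>1$. For $e=1$, the coefficient at $t\geq2$ is $q^{t-2}+\sum_{1<k\mid t}\mu(k)q^{t/k-1}$, so that $qA_1=G_1-1+q(G_1/Z_1-G_1)$. Since $\sum_ee^{-s}/Z_e=1$, equation \eqref{eq:W} becomes
\[
qW_1=1-\frac1{G_1}-q\sum_{e>1}\frac{e^{-s}}{G_e}.
\]
The factor $q$ accounts for the shifts. Restoring the powers of prime degree and removing the composite Dickson polynomials gives (i).

\emph{Case (iii).} Every element of $S(f)$ multiplies $f$ by $\pm1$. For rotations, this follows from the two extreme terms, and reflections are involutions. So $\#S(f)\le2$ for rigid $f$. Equality holds when $p\ne2$ and $f$ is \emph{odd}, $f(-x)=-f(x)$, or \emph{skew}, $f(a/x)=-f(x)$ for some $a$. Let $A^-$ and $W^-$ count the rigid and the basic functions with $\#S=2$. They are needed only for even $t$, where $p\ne2$.

By Lemma~\ref{lem:basic}, a composition $g\circ u$ with basic $u$ fails to be rigid exactly when $\#S(u)=2$ and $g$ is even. It is rigid with $\#S=2$ exactly when $\#S(u)=2$ and $g$ is odd. Therefore $A_1=G_1W_1-2^{-s}G_1W^-$ and $A^-=G_2W^-$, that is,
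\[
W_1=A_1/G_1+2^{-s}A^-/G_2 .
\]

The functions that are invariant or skew under $a/x$ are the $\sum_ic_i(x^i\pm a^ix^{-i})$. For index $1$, the value $a$ is unique and lies in $F$. So among the functions of index $1$, the following series, each multiplied by $q-1$, count the indicated classes:
\[
\begin{array}{c|c|c|c|c}
\text{all}&\text{invariant}&\text{skew}&\text{odd}&\text{odd and skew}\\\hline
H_1/Z_1&G_1/Z_1&G_1/Z_1&H_2/Z_2&G_2/Z_2
\end{array}
\]
Hence $A_1=(q-1)(H_1-G_1)/Z_1$.

An odd or skew function of index $1$ is invariant under a reflection if and only if it is both odd and skew. Indeed, a rotation that negates such a function must be $-x$, so any two of the three properties imply the third. Hence
\[
A^-=(q-1)(H_2/Z_2+G_1/Z_1-2G_2/Z_2),
\]
and (iii) follows.

\emph{Cost.} At most $\tau(t)$ values of $e$ matter. Each needs $O(\tau(t))$ powers of $q$, and a bounded number of products and inverses of series restricted to the divisors of $t$. Each of the latter takes $O(\tau(t)^2)$ operations.
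\end{proof}

For example, the numbers of decomposable members are
\[
\begin{array}{c|l}
\cP_{12}&2q^6+2q^5-3q^4-q^2+q\\
\cP_{30}&2q^{15}+2q^{11}+2q^9-q^8-6q^7+q^4+q^2\\
\cR_{2,2}&q(q-1)\\
\cR_{4,4}&(q-1)(2q^3-2q+1)
\end{array}
\]

It remains to consider two poles that are conjugate over $\Fq$. They have the same order $t$. In a suitable coordinate over $\mathbb F_{q^2}$, the functions are the $\sum c_ix^i$ with $c_{-i}=c_i^q$, and we count them modulo affine maps over $\Fq$. The proof of (iii) applies with the leading factor $q-1$ replaced by $q+1$. This is both the number of leading coefficients modulo $\Fq^\times$ and the number of rational reflections, given by $a^{q+1}=1$. Each pair $(c_i,c_{-i})$ still takes $q^2$ values. By Hilbert's Theorem~90, it takes $q$ values under a condition $c_{-i}=\pm a^ic_i$.

\section{More than Two Poles}\label{sec:more}

One would like Theorem~\ref{thm:series} to hold for any number of poles, or at least with one polynomial for each residue class of $q$. We disprove both statements.

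\begin{proposition}\label{pro:three}
Consider the rational functions over $\Fq$ with triple poles at $0$, $1$, $\infty$ and no other poles, modulo affine maps on the left. Exactly $q^2(q-1)^2$ of them are decomposable if $q\equiv2\bmod3$, and fewer if $q\equiv1\bmod3$.
\end{proposition}

\begin{proof}
In a decomposition $g\circ h$, both components are cubic, and the pole orders of $g$ divide $3$. Three simple poles of $g$ would give three totally ramified points of $h$, against the Riemann--Hurwitz formula. So we may take $g\in\cP_3$ and $h=x+b/x+c/(x-1)$ with $bc\ne0$. There are $q^2(q-1)^2$ such pairs.

The composition determines $b^3$ and $c^3$. If $q\equiv2\bmod3$, it therefore determines the pair. If $q\equiv1\bmod3$, take $X=1/(1-x^3)$ and $Y=xX$. Then $X^3-X^2=Y^3$ is a collision with three rational triple poles, and we can move these to $0,1,\infty$.
\end{proof}

The modular curve $X_0(15)$ has genus $1$, four rational cusps, and good reduction at $p\ge7$. Write $\#X_0(15)(\Fq)=q+1-a_q$. That isogenies produce collisions of rational functions goes back to Ritt (1923).

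\begin{theorem}\label{thm:15}
Let $p\ge7$. Modulo M\"obius maps on the left, the number of decomposable rational functions of degree $15$ over $\Fq$ is
\[
2q^{12}-q^2-(q^3-q)(3q-5-a_q).
\]
For no $r\geq 1$ is this a polynomial in $q$ on the powers of $p^r$.
\end{theorem}

\begin{proof}
There are $q^{2n-1}(q^2-1)$ rational functions of degree $n$, hence $q^{2n-2}$ subfields of index $n$ in $\Fq(x)$. So there are $q^{12}$ decompositions with each of the degree sequences $(3,5)$ and $(5,3)$.

A function $f$ of degree $15$ has at most one right component of each degree over $K$. Indeed, two distinct ones would generate $K(x)$. For components of degree $5$, this is impossible, since their compositum has degree at most $3$ over each. For components of degree $3$, it would give a transitive subgroup of $S_5$ in which a subgroup of index $5$ has an orbit of length $3$. But in these groups every subgroup of index $5$ is a point stabilizer, with orbits of length $1$, $2$, or $4$.

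So the number sought is $2q^{12}-C$, where $C$ counts the Frobenius-stable pairs of subfields of $K(x)$ of indices $3$ and $5$ whose intersection has index $15$. The $\mathrm{PGL}_2(K)$-orbits of such pairs correspond to the isomorphism classes of pairs $(A,B)$ of covers of a projective line, of degrees $3$ and $5$, with rational source and with fiber product of genus $0$. The stabilizer is finite unless $(A,B)=(x^3,x^5)$. By Lang's theorem, a stable orbit with finite stabilizer contains $q^3-q$ stable pairs. The exceptional orbit consists of the unordered pairs of distinct points on the line, and contributes $q^2$.

The fiber product has genus $0$ if and only if the pullback of $A$ along $B$ has total ramification $4$. A branch point of $A$ of type $(3)$ contributes $2$ for each $B$-preimage of multiplicity prime to $3$. One of type $(2,1)$ contributes $1$ for each $B$-preimage of odd multiplicity. There is always at least one such preimage. So the genus is $0$ if and only if there is exactly one above each branch point of $A$. We count the stable classes with finite stabilizer in three cases.

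\emph{$A$ has two branch points.} Then $A=x^3$, and $B$ has divisor $2P_1+3P_2-2P_3-3P_4$ with $\{P_1,P_2\}\cap\{P_3,P_4\}=\emptyset$. The class is that of the quadruple of points, up to exchanging the two pairs. For four distinct points, it is given by their cross-ratio, which yields $q-2$ stable classes. Exactly one coincidence yields one more class. The total is $q-1$.

\emph{$A$ has three branch points.} Then $A=T_3(x,1)$, branched over $\infty$ and $\pm2$. Move the points of odd multiplicity above $\pm2$ to $0$ and $\infty$. Pulling back the double cover $u+1/u$ gives $B(y^2)=u+1/u$ with
\[
u=\pm\Bigl(\frac{y-a}{y+a}\Bigr)^3\Bigl(\frac{y-b}{y+b}\Bigr)^2,\qquad ab(a+b)\ne0,
\]
and every such $u$ occurs. The remaining changes of coordinates are $y\mapsto cy^{\pm1}$ and $u\mapsto\pm u^{\pm1}$. So the class is given by $a/b+b/a\in K\setminus\{-2\}$, and there are $q-1$ stable classes.

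\emph{$A$ has four branch points.} By Riemann--Hurwitz, $B$ has type $(2,2,1)$ above each of them and no other branching. Let $E$ be the double cover of the line branched at these points. Then $A$ and $B$ pull back to unramified covers of $E$ of degrees $3$ and $5$. Conversely, $A$ and $B$ are recovered from any such covers as the quotients by lifts of the involution of $E$. These lifts are unique up to conjugacy, because the degrees are odd. Translations of $E$ preserve its unramified covers. So the classes correspond to elliptic curves with a cyclic subgroup of order $15$, that is, to the non-cuspidal points of $X_0(15)$. There are $q-3-a_q$ stable classes.

Altogether, $C=q^2+(q^3-q)(3q-5-a_q)$. If this were a polynomial on the powers of $p^r$, then $a_q$ would be a rational function of $q$ there. By Hasse's bound $|a_q|\le2\sqrt q$, it would be bounded. This contradicts $a_{q^2}=a_q^2-2q$.
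\end{proof}

\section{Conclusion}

Tame multi-collisions of polynomials split into blocks, and each block chooses independently between the exponential and the trigonometric case. For at most two poles, the tame decomposable functions are counted by explicit polynomials in $q$. This property ends at three poles.

We have not treated wild degrees. For two poles of equal order, we count all decomposable functions but not the individual sets of multi-collisions. It would be interesting to know the least number of poles for which the count fails to be a quasi-polynomial in $q$.

\section*{References}
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Y.~Bilu \& R.~Tichy (2000). The Diophantine equation $f(x)=g(y)$. \emph{Acta Arith.} 95, 261--288.
\item R.~Blankertz, J.~von zur Gathen \& K.~Ziegler (2013). Compositions and collisions at degree $p^2$. \emph{J. Symbolic Comput.} 59, 113--145.
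\item A.~Bodin (2010). Generating series for irreducible polynomials over finite fields. \emph{Finite Fields Appl.} 16. arXiv:0910.1680.
\item A.~Bodin, P.~D\`ebes \& S.~Najib (2009). Indecomposable polynomials and their spectrum. \emph{Acta Arith.} 139, 79--100.
\item M.~Fried (1973). The field of definition of function fields and a problem in the reducibility of polynomials in two variables. \emph{Illinois J. Math.} 17, 128--146.
\item J.~von zur Gathen (2014). Normal form for Ritt's Second Theorem. \emph{Finite Fields Appl.} 27, 41--71.
\item J.~von zur Gathen (2015). Counting decomposable univariate polynomials. \emph{Combin. Probab. Comput.} 24. arXiv:0901.0054.
\item M.~Giesbrecht (1988). \emph{Some Results on the Functional Decomposition of Polynomials}. Master's thesis, University of Toronto. arXiv:1004.5433.
\item A.~Medvedev \& T.~Scanlon (2014). Invariant varieties for polynomial dynamical systems. \emph{Ann. of Math.} 179, 81--177.
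\item F.~Pakovich (2009). Prime and composite Laurent polynomials. \emph{Bull. Sci. Math.} 133. arXiv:0710.3860.
\item J.~F.~Ritt (1922). Prime and composite polynomials. \emph{Trans. Amer. Math. Soc.} 23, 51--66.
\item J.~F.~Ritt (1923). Permutable rational functions. \emph{Trans. Amer. Math. Soc.} 25, 399--448.
\item P.~Tortrat (1988). Sur la composition des polyn\^omes. \emph{Colloq. Math.} 55, 329--353.
\item U.~Zannier (1993). Ritt's Second Theorem in arbitrary characteristic. \emph{J. reine angew. Math.} 445, 175--203.
\item K.~Ziegler (2014). Tame decompositions and collisions. arXiv:1402.5945.
\item M.~Zieve (2007). Decompositions of Laurent polynomials. arXiv:0710.1902.
\item M.~Zieve (2014). Factorizations of certain bivariate polynomials. arXiv:1407.4567.
\item M.~Zieve \& P.~M\"uller (2008). On Ritt's polynomial decomposition theorems. arXiv:0807.3578.
\end{list}

\end{document}
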